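# LANDAU SINGULARITY, $1/Q^2$ TERMS AND HIGHER ORDERS: A SHARP THRESHOLD

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Grunberg argued that removing the Landau singularity of the QCD coupling is likely to produce short distance $1/Q^2$ terms, whose coefficient $b_{PT}$ depends on all orders of the beta function. I determine when this conclusion survives the unknown higher orders. Let the coefficients $\beta_n/\beta_0^{n+1}$ be bounded by a constant times $(\kappa\ln n)^n$. For $\kappa<2$, terms of sufficiently high order cannot remove the singularity, and causal perturbative couplings cannot imitate a power correction. Finitely many orders then fix $b_{PT}$ to any accuracy, given a bound on the coupling outside a fixed low momentum region. For $\kappa\ge2$ all three statements fail. Finitely many terms, starting at any prescribed order, remove the singularity of any finite order QCD coupling and make $b_{PT}$ vanish. They can reproduce a given power corrected coupling to any accuracy if and only if it is univalent in the cut plane. This covers the one- and two-loop dispersive couplings, and hence their contribution to the tau hadronic width.

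---

Whether QCD has power corrections outside the operator product expansion is a long-standing question. Working in the dispersive approach$^{1)}$, Grunberg$^{2,3)}$ proposed that they arise when the Landau singularity is removed. The regular coupling then differs from the perturbative one by $b_{PT}\Lambda^2/k^2$ at large $k^2$, with $b_{PT}=-1/\beta_0$ for the one-loop analytic coupling$^{4)}$. He noted that $b_{PT}$ depends on the entire beta function, and that its effects should be comparable to those of higher orders. This leaves open whether the higher orders can cancel the effect, or reproduce it.

Later work has dealt with particular cases. The power terms of the analytic coupling are known through four loops$^{5)}$, and non-perturbative models suppress them$^{6)}$. Some perturbative couplings with an infrared fixed point have no Landau singularity$^{7)}$. Closest to the present work, Cvetič and collaborators$^{8)}$ found special beta functions, analytic at the origin, whose solutions are numerically free of Landau singularities and accommodate the $\tau$ width. Narison and Zakharov$^{9)}$ argued that a $1/Q^2$ term is dual to a long perturbative series. Here I prove a necessary and sufficient condition on the growth of the coefficients, valid for any prescribed set of low orders.

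Two earlier ideas enter the proof. Growth of the type $(\ln n)^n$ is known from Moroz's work$^{10)}$ to govern the uniqueness of sums in horn-shaped regions, and Lemma 2 is an estimate of that kind. Approximation by polynomials with restricted coefficients goes back to Stafney and Khavinson$^{11)}$, and Lemma 4 uses the duality method of that subject. To my knowledge, the threshold for the non-linear renormalization group equation is new. The classical theorems of function theory used below can be found in$^{12)}$.

Take a Euclidean observable in the single dressed gluon approximation:

$$D(Q^2)=\int_0^\infty\frac{dk^2}{k^2}\,\alpha_s(k^2)\,\varphi(k^2/Q^2).\tag{1}$$

The kernel is fixed, and $\alpha_s$ is a physical coupling whose beta function is known only to some order. Put $a=\beta_0\alpha_s$, $x=k^2/\Lambda^2$ and $L=\ln x$. The cut plane becomes the strip $S=\{|{\rm Im}\,L|<\pi\}$. By a *finite order coupling* I mean the exact asymptotically free solution of

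$$\frac{da}{dL}=-a^2h(a),\qquad h(a)=1+\sum_{n=1}^Nc_na^n,\qquad c_n=\frac{\beta_n}{\beta_0^{n+1}},\tag{2}$$

with real coefficients and any $N$. In terms of $w=1/a$ and $H(w)=h(1/w)$, the equation reads $w'=H(w)$. The scale $\Lambda$ is fixed in the usual way:

$$L=w-c_1\ln w-\int_w^\infty\Big(\frac1{H(v)}-1+\frac{c_1}v\Big)dv.\tag{3}$$

Far enough to the right in any horizontal strip, the solution is holomorphic, with $w=L+c_1\ln L+o(1)$ and $w'\to1$. I call it *causal* if it continues holomorphically to $S$.

To allow for singularities at low momenta, let $U$ denote either $S$ or

$$U=S\setminus\{{\rm Re}\,L\le L_0,\ |{\rm Im}\,L|\le\theta_0\},\qquad 0\le\theta_0\le\pi .$$

Suppose that $a$ is holomorphic and bounded in $U$, with $\theta_0<\pi$. Its dispersive regularization$^{2,4)}$ is

$$a_{reg}(x)=\int_0^\infty\frac{\rho(s)\,ds}{s+x},\qquad\rho(s)=\frac1\pi\,{\rm Im}\,a(x=-s-i0).\tag{4}$$

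Let $\gamma$ be the positively oriented boundary of a sector $|x|<e^{L_1}$, $|\arg x|<\theta_1$, where $L_1>L_0$ and $\theta_0<\theta_1<\pi$. Cauchy's formula gives, for large $|x|$:

$$a_{reg}-a=\sum_{n\ge1}\frac{b_n}{x^n},\qquad b_n=-\frac1{2\pi i}\oint_\gamma x^{n-1}a\,dx,\qquad b_{PT}=\frac{b_1}{\beta_0}.\tag{5}$$

At one loop every $b_n$ equals $-1$. For a bounded causal coupling they all vanish.

The higher orders will be restricted by

$$|c_n|\le C_0\,[\kappa\ln(n+1)]^n.\tag{6}$$

**Theorem A.** *Fix $0<\kappa<2$, $C_0$ and $U$. Let ${\cal C}$ be the set of finite order couplings, of all orders $N$, which obey eq.(6) and are holomorphic in $U$. Let $a_{PT}$ be any finite order coupling.*

*(i) If $a_j,\hat a_j\in{\cal C}$ and $c_n^{(j)}-\hat c_n^{(j)}\to0$ for each $n$, then $a_j-\hat a_j\to0$ locally uniformly in $U$. If the couplings are also uniformly bounded in $U$, with $\theta_0<\pi$, then $b_n^{(j)}-\hat b_n^{(j)}\to0$ for each $n$.*

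*(ii) If $a_{PT}$ is not holomorphic in $U$, there is an $M$ such that no member of ${\cal C}$ shares all its coefficients with $n<M$.*

*(iii) Suppose members of ${\cal C}$ converge, on a real interval of $U$, to a function $A$ holomorphic in $U$. If $A-a_{PT}={\cal O}(L^{-m})$ for every $m$ as $L\to+\infty$, then $A=a_{PT}$.*

Thus, given a bound on the coupling in $U$, finitely many orders determine $b_{PT}$ to any accuracy, uniformly in all the remaining ones. For $U=S$, part (ii) says that high orders cannot remove the singularity. Part (iii) says that they cannot build up a power correction.

For the opposite statement, call $A(L)$ a *regularization* of $a_{PT}$ if it has two properties:

- It is holomorphic in $S$ and real on the real axis, with a finite limit as $L\to-\infty$.
- For some $p>0$, the difference $A-a_{PT}$ is holomorphic and ${\cal O}(e^{-p\,{\rm Re}\,L})$ in a right half-strip of half-width greater than $\pi$.

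The second property holds for any convergent series of power corrections, such as eq.(5). Write $\langle L\rangle=1+\max({\rm Re}\,L,0)$.

**Theorem B.** *Let $a_{PT}$ be a finite order coupling with $c_1<2$. Let $A$ be a regularization of it which is univalent (one-to-one) in $S$. For every $M\ge2$ and $\epsilon>0$ there is a real polynomial*

$$P(a)=\sum_{n=M}^{N'}\delta c_n\,a^n,\qquad|\delta c_n|\le\epsilon\,[2\ln(n+1)]^n,\tag{7}$$

*such that the coupling $a$ with $h=h_{PT}+P$, and the same $\Lambda$, is holomorphic and bounded on the closed strip $\bar S$, and*

$$|a(L)-A(L)|\le\epsilon\,\langle L\rangle^{-M}\qquad(L\ {\rm real}).\tag{8}$$

*If $A$ is continuous on $\bar S$, including the point $k^2=0$, then eq.(8) can be made to hold on all of $\bar S$.*

*Conversely, a regularization which is not univalent is not a limit of causal finite order couplings on any real interval, whatever their coefficients.*

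The condition $c_1<2$ holds in QCD, where $c_1\le102/121$ for every asymptotically free number of flavors. A univalent regularization always exists: evaluate $a_{PT}$ at $k+k_0$ instead of $k$, with $k_0$ large. The two theorems therefore give the following criterion.

*The Landau singularity of a finite order QCD coupling can be removed by finitely many terms, starting at arbitrarily high order and bounded by $[\kappa\ln(n+1)]^n$, if and only if $\kappa\ge2$.*

I turn to the proofs, in which $C$ denotes constants that may change from line to line. The first step is an elementary property of holomorphic flows.

**Lemma 1.** *A finite order coupling which is holomorphic in $U$ is univalent and has no zero there. A family of such couplings which is bounded at one point is locally bounded in $U$.*

*Proof.* Since $a=0$ solves eq.(2), no other solution takes this value. If $a(L_1)=a(L_2)$, uniqueness gives $a(L_1+t)=a(L_2+t)$ for all $t>0$, because $U$ is invariant under translation to the right. In a far right half-strip ${\rm Re}\,w'>0$, so $w$ is one-to-one there. Hence $L_1=L_2$. Koebe's quarter theorem now gives $|a'/a|\le4/{\rm dist}(L,\partial U)$, which proves the last claim. ∎

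For Theorem A, fix $\theta$ with $\pi\kappa/2<\theta<\pi$. This is where $\kappa<2$ is needed. Put

$$\Pi_K=\{{\rm Re}\,w\ge K,\ |{\rm Im}\,w|\le\theta\}.$$

**Lemma 2.** *Let $G(w)=\sum_{n\ge1}g_nw^{-n}$ be a finite sum with $|g_n|\le B[\kappa\ln(n+1)]^n$. Suppose $|G|\le B$ on $\Pi_K$, where $K\ge1$.*

*(a) If $g_n=0$ for $n<m$, then $|G(w)|\le C_mBw^{-m}$ for real $w\ge K+1$. The constant $C_m$ depends only on $m,\kappa,\theta$.*

*(b) If every coefficient tends to zero along a sequence of such sums, with $B$ and $K$ fixed, then $G(w)\to0$ for real $w\ge K+1$.*

*Proof.* Choose $\sigma$ and $\lambda$ such that

$$\frac\pi{2\theta}<\sigma<\min\Big(\frac1\kappa,\frac\pi\theta\Big),\qquad\kappa\sigma<\lambda<1,$$

and put $\kappa'=\lambda/\sigma>\kappa$. The map $z=e^{\sigma w}$ takes the boundary of $\Pi_y$ to a contour $\Gamma_y$, which I orient upwards. It consists of an arc and two rays, and the rays lie in the left half-plane. For $t>0$ define

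$$\Phi(t)=\frac1{2\pi i}\int_{\Gamma_y}e^{tz}\,G\,\frac{dz}z .$$

This is independent of $y>0$. Estimating the arc and the rays separately gives

$$|\Phi(t)|\le C\exp(te^{\sigma y})\,\sup_{\Pi_y}|G|\qquad{\rm if}\quad te^{\sigma y}\ge1.\tag{9}$$

For real $w>0$, take $y<w$, interchange the integrations and close the contour to the right. The result is

$$G(w)=z\int_0^\infty e^{-tz}\,\Phi(t)\,dt,\qquad z=e^{\sigma w}.\tag{10}$$

Let $\Phi_n$ be the transform of $w^{-n}$, and write $t=e^{-\sigma\tau}$. Eq.(9) with $y=\tau+\kappa'\ln(n+1)$ gives, whenever this $y$ is positive:

$$|\Phi_n(t)|\le C\,e^{(n+1)^\lambda}\,[\tau+\kappa'\ln(n+1)]^{-n}.\tag{11}$$

Under the hypothesis of (a), it follows that for $\tau>0$

$$|\Phi(t)|\le CB\,\tau^{-m}\sum_{n\ge m}e^{(n+1)^\lambda}\,[\kappa\ln(n+1)]^m\Big(\frac\kappa{\kappa'}\Big)^{n-m},$$

and the series converges.

Split the integral in eq.(10) at $t=z^{-1/2}$. Below this point $\tau\ge w/2$, and the contribution is at most $C_mBw^{-m}$. Above it, use eq.(9) with $y=w-1$, which is allowed since $w\ge2$. The contribution is then at most $CB\exp[-(1-e^{-\sigma})e^{\sigma w/2}]$. This proves (a).

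For (b), eq.(11) shows that $\sum_n[\kappa\ln(n+1)]^n|\Phi_n(t)|$ converges for every $t>0$. Hence $\Phi(t)\to0$ for each $t$. The two bounds just used, with $m=1$, justify dominated convergence in eq.(10). ∎

Lemma 2 assumes a bound on $\Pi_K$, which eq.(6) alone does not provide uniformly in $N$. The absence of singularities provides it.

**Lemma 3.** *There are $K_0$ and $C$ such that every member of ${\cal C}$ has $|H|\le2$ on $\Pi_{K_0}$, and*

$$|H(w)-1-c_1/w|\le C/w^2\qquad(w\ge K_0+1).\tag{12}$$

*Proof.* Suppose a member has $|H|\le2$ on $\Pi_K$. Lemma 2(a), applied to $H-1-c_1/w$, gives the inequality (12) for $w\ge K+1$. The constant is independent of $K$ and of the member.

If $K$ is large, eq.(3) then shows that the real trajectory passes through $w=K+1$ at

$$L_K=K+1-c_1\ln(K+1)+{\cal O}(1/K).$$

The function $f(\xi)=w(L_K+\xi)-K-1$ is therefore holomorphic in the rectangle $|{\rm Re}\,\xi|<4$, $|{\rm Im}\,\xi|<\pi$. By Lemma 1 it is univalent there. It satisfies $f(0)=0$, and $f'=1+{\cal O}(1/K)$ on $[0,4)$.

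By Koebe's distortion theorem these functions form a normal family. Every limit as $K\to\infty$ is the identity. Consequently there is a $K_0\ge2$, independent of the member, such that for $K\ge K_0$:

- $|f'|\le2$ on the smaller rectangle $|{\rm Re}\,\xi|\le3$, $|{\rm Im}\,\xi|\le(\theta+\pi)/2$;
- by Rouché's theorem, the image of that rectangle contains $\{|{\rm Re}\,f|\le2,\ |{\rm Im}\,f|\le\theta\}$.

Since $f'=H(K+1+f)$, the bound $|H|\le2$ extends from $\Pi_K$ to $\Pi_{K-1}$. Each member obeys this bound for some large $K$, because $H(\infty)=1$. Repeating the step brings $K$ down to $K_0$. ∎

*Proof of Theorem A.* (i) Lemmas 3 and 2(b) give $H_j-\hat H_j\to0$ for real $w\ge K_0+1$. Increase $K_0$ so that $1/2\le H\le2$ on this half-line for all members. By eq.(12), dominated convergence applies in eq.(3), so $L_j(w)-\hat L_j(w)\to0$. These functions have slopes between $1/2$ and $2$, and therefore $a_j-\hat a_j\to0$ at large real $L$. Lemma 1 and Vitali's theorem extend the convergence to $U$. The claim about $b_n$ follows by dominated convergence in eq.(5).

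(ii) Enlarge $C_0$, and replace $U$ by a right half-strip $U'$, so that the enlarged class contains $a_{PT}$. Suppose members $a_j$ of ${\cal C}$ agreed with $a_{PT}$ to orders tending to infinity. By (i), $a_j\to a_{PT}$ in $U'$. By Lemma 1 and Vitali's theorem they would converge throughout $U$. This would continue $a_{PT}$ holomorphically to $U$, a contradiction.

(iii) Again the convergence extends to $U$. Pass to a subsequence along which each coefficient has a limit $c_n^*$. Apply Lemmas 3 and 2(a) to $H_j$ minus its terms of order at most $m$. In the limit, $w=1/A$ satisfies

$$w'=1+\sum_{n=1}^mc_n^*w^{-n}+{\cal O}(w^{-m-1})$$

for every $m$. If $m$ were the first index with $c_m^*\ne c_m^{PT}$, one would have $(w-w_{PT})'\sim(c_m^*-c_m^{PT})L^{-m}$. This is impossible, since $w-w_{PT}$ decreases faster than every power of $L$. Hence all the $c_n^*$ are those of $a_{PT}$, and (i), applied in $U'$, gives $A=a_{PT}$. ∎

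Theorem B rests on the failure of such estimates at $\kappa=2$.

**Lemma 4.** *Let $X$ be a closed Jordan domain, symmetric about the real axis, with $0\in\partial X$. Suppose there is a $c<2$ such that, as $a\to0$ in $X$, the variable $w=1/a$ obeys*

$${\rm Re}\,w\to+\infty,\qquad|{\rm Im}\,w|\le\pi\,(1+c/{\rm Re}\,w).\tag{13}$$

*Let $f$ be continuous on $X$ and holomorphic inside, with $f(0)=0$ and $f(\bar a)=\overline{f(a)}$. Then for every $\eta>0$, $f$ is a uniform limit on $X$ of real polynomials $\sum_{n\ge1}d_na^n$ with $|d_n|\le\eta[2\ln(n+1)]^n$.*

*Proof.* By symmetry it suffices to find complex $d_n$ and take their real parts. The allowed polynomials form a convex set, invariant under multiplication by phases. Suppose $f$ is outside its closure. The Hahn–Banach theorem then gives a complex measure $\nu$ on $X$ with

$$\eta\sum_{n\ge1}[2\ln(n+1)]^n|m_n|<\Big|\int f\,d\nu\Big|,\qquad m_n=\int a^n\,d\nu.\tag{14}$$

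The function $F(w)=\sum_{n\ge1}m_nw^{n-1}$ is entire. I show that it vanishes.

For large $R=|w|$, eq.(14) bounds $|F|$ by $C\sum_n[R/(2\ln(n+1))]^n$. Put $J=e^{R/2}$. The logarithm of the $n$-th term is at most:

- $\sqrt J\,\ln R$, for $n+1\le\sqrt J$;
- $\dfrac{n+1}{\ln\sqrt J}\,\ln\dfrac J{n+1}\le\dfrac{4J}{eR}$, for $\sqrt J<n+1\le J$;
- $0$ for $n+1>J$, and $-n\ln2$ for $n+1\ge J^2$.

It follows that

$$\ln|F(w)|\le C\,e^{|w|/2}/|w|\qquad(|w|\ {\rm large}).\tag{15}$$

Next let $W=\{1/a:a\in X,\ a\ne0\}$. Its complement is connected and contains $w=0$. Expansion at the origin and analytic continuation give, outside $W$:

$$F(w)=\int_{X\setminus\{0\}}\frac{d\nu(a)}{1/a-w},\qquad|F(w)|\le\frac{\|\nu\|}{{\rm dist}(w,W)}.\tag{16}$$

Choose $c'$ with $\max(c,0)<c'<2$, and put $\xi=w-c'\ln w$. Let $T$ be the region of the right $w$ half-plane which corresponds to ${\rm Re}\,\xi>\xi_0$, $|{\rm Im}\,\xi|<\pi$, with $\xi_0$ large. Its long edges are

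$$|{\rm Im}\,w|=\pi(1+c'/{\rm Re}\,w)+{\cal O}(|w|^{-2}).$$

By eq.(13), large points outside $T$ lie at a distance at least ${\rm const}/|w|$ from $W$. Eq.(16) thus gives $|F|\le C(1+|w|)$ outside $T$, including on its boundary.

The variable $\zeta=e^{\xi/2}$ maps $T$ onto a half-plane with a half-disc removed. In $T$, eq.(15) becomes

$$\ln|F|\le C\,|\zeta|\,|w|^{c'/2-1}=o(|\zeta|).$$

By the Phragmén–Lindelöf theorem for a half-plane, $F/w$ is bounded in $T$. Hence $F$ is a polynomial of degree at most one. By eq.(16) it tends to zero along the negative axis, so $F\equiv0$.

All the $m_n$ therefore vanish. By Mergelyan's theorem, $f$ is a uniform limit of polynomials without constant term. Thus $\int f\,d\nu=0$, which contradicts eq.(14). ∎

*Proof of Theorem B.* The converse follows from Lemma 1 and the theorems of Vitali and Hurwitz. For the direct statement one may increase $M$, so assume $M\ge4$.

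*Step 1: shifting the momentum.* Being univalent and real, $A$ takes real values only on the real axis. There it is monotonic and positive, so $A$ has no zeros.

Use the variable $q=e^{L/2}$, in which $S$ is the half-plane ${\rm Re}\,q>0$, and put

$$\tilde A(q)=A(q+r),\qquad r>0.$$

At large $|q|$ one has $|\tilde A-A|\le Cr/|q|$. At bounded $q$, uniform continuity applies. Fix $r$ so small that

$$|\tilde A-A|\le\tfrac12\,\epsilon\,\langle L\rangle^{-M}\tag{17}$$

on the real axis, or on $\bar S$ if $A$ is continuous there.

The function $\tilde A$ is univalent and non-zero for ${\rm Re}\,q>-r$. It still differs from $a_{PT}$ by a power correction in a right half-strip $V$ wider than $S$. Since $d(1/\tilde A)/dL\to1$, one may choose $V$ so that $\tilde A$ is univalent and non-zero there too.

*Step 2: enlarging the domain.* For $0<\delta\le1$, let $\Sigma$ be the union, in the $q$ plane, of the disc $|q|\le r/2$ and the set

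$$|{\rm Im}\,L|\le\pi+\delta\langle L\rangle^{-2}.$$

For small $\delta$, $\Sigma$ is covered by $V$ and the half-plane ${\rm Re}\,q>-r$.

For small $\delta$, $\tilde A$ is also one-to-one on $\Sigma$. Otherwise, take pairs of distinct points with equal values as $\delta\to0$, and pass to limits on the Riemann sphere. Two finite limits contradict univalence in ${\rm Re}\,q>-r$. Two infinite limits contradict univalence in $V$. One limit of each kind would give a zero of $\tilde A$.

Fix such a $\delta$. Then $X=\tilde A(\Sigma)\cup\{0\}$ is a symmetric closed Jordan domain. Near $a=0$, the imaginary part of eq.(3) gives

$$|{\rm Im}\,w|\,(1-c_1/{\rm Re}\,w)\le\pi+{\cal O}(|w|^{-2}).$$

So eq.(13) holds for any $c$ between $c_1$ and $2$.

*Step 3: choosing the polynomial.* Define $\tilde h$ on $X$ by

$$\frac q2\,\frac{d\tilde A}{dq}=-\tilde A^2\,\tilde h(\tilde A).$$

Cauchy's estimates in $V$ show that $\tilde h-h_{PT}$ vanishes faster than every power of $a$ as $a\to0$ in $X$. Apply Lemma 4 to $f=(\tilde h-h_{PT})/a^{M-1}$, and multiply the approximating polynomial by $a^{M-1}$. Since $[2\ln(n+1)]^n$ increases with $n$, one obtains for every $\eta\le\epsilon$ a polynomial $P$ of the form (7), such that $h=h_{PT}+P$ satisfies

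$$|h-\tilde h|\le\eta\,|a|^{M-1}\quad{\rm on}\ X.\tag{18}$$

It remains to follow the solution for $h$ across $\bar S$.

*Step 4: the infrared region.* Let $a_*=\tilde A(q=0)$, an interior point of $X$. Near it,

$$-a^2\tilde h(a)=\tfrac12(a-a_*)+{\cal O}\big((a-a_*)^2\big).$$

Choose a closed disc $\Delta\subset X$ about $a_*$, of radius $d\le\epsilon/4$, on whose boundary ${\rm Re}[-a^2\tilde h/(a-a_*)]\ge1/4$. For small $\eta$, this real part stays positive when $\tilde h$ is replaced by $h$. A solution of eq.(2) which lies in $\Delta$ then remains in $\Delta$ as ${\rm Re}\,L$ decreases.

Fix $\ell>0$, independent of $\eta$, such that $|\tilde A-a_*|\le d/2$ for ${\rm Re}\,L\le1-\ell$.

*Step 5: the rest of the strip.* On the part of $\Sigma$ where ${\rm Re}\,L\ge-\ell-1$, one has

$$|\tilde h(\tilde A)|\ge C^{-1},\qquad|\tilde A|\le C\langle L\rangle^{-1},\qquad|d\tilde A/dL|\le C\langle L\rangle^{-2}.$$

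Regard $\tilde A$ again as a function of $L$, and write the solution as $a(L)=\tilde A(L+u(L))$. Eq.(3) gives $u={\cal O}(L^{1-M})$ far to the right, and eq.(2) becomes

$$u'=\frac{h(a)}{\tilde h(a)}-1.$$

Follow a horizontal line of $\bar S$ from $+\infty$ down to ${\rm Re}\,L=-\ell$. As long as $|u|\le\frac14\delta\langle L\rangle^{-2}$, the segment from $L$ to $L+u$ lies in $\Sigma$. Integrating with the help of eq.(18) then gives

$$|u|\le C\eta\,\langle L\rangle^{2-M},\qquad|a-\tilde A|\le C\eta\,\langle L\rangle^{-M},\tag{19}$$

with $C$ independent of $\eta$ and $P$. Choose $\eta$ so that $C\eta<\min(\delta/4,\epsilon/2)$. Since $M\ge4$, the condition on $u$ is never violated.

The solution thus reaches ${\rm Re}\,L=-\ell$, where it lies in $\Delta$. By Step 4 it continues to ${\rm Re}\,L=-\infty$, with $|a-\tilde A|\le2d\le\epsilon/2$. Analytic dependence on initial data makes it holomorphic on $\bar S$, and it is bounded there. Combining these bounds with eq.(17) gives eq.(8). ∎

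To apply Theorem B to the dispersive coupling of eq.(4), one must check univalence. A form of the classical criterion of convexity in one direction is enough.

**Lemma 5.** *Let $\rho>0$ be smooth, with $\int\rho\,ds/s<\infty$. If $\rho$ increases for $s<s_0$ and decreases for $s>s_0$, then the function (4) is univalent in the cut plane.*

*Proof.* The density vanishes at both ends. Integrating by parts and using $\int\rho'\,ds=0$, one finds

$$\frac{da_{reg}}{d\ln(x+s_0)}=\int_0^\infty\frac{(s-s_0)\,\rho'(s)}{s+x}\,ds.$$

For ${\rm Im}\,x>0$ the right hand side has a positive imaginary part. The variable $\ln(x+s_0)$ ranges over a convex strip, so integration along segments proves univalence in the upper half-plane. The lower half-plane follows by symmetry. Finally, $a_{reg}$ maps each half-plane into the opposite one, and is real and strictly decreasing on the positive axis. ∎

At one loop $\rho=1/(\ln^2s+\pi^2)$, so the lemma applies.

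It also applies at two loops with $c_1>0$. Along horizontal lines $({\rm Im}\,w)'=-c_1\,{\rm Im}\,w/|w|^2$, so $|{\rm Im}\,w|>|{\rm Im}\,L|$ off the real axis and no singularity is met there. On the line $L=t+i\pi$, write $a=y-iv$, where $v=\pi\rho>0$. Eq.(2) gives

$$v'=-vg,\qquad g=2y+c_1(3y^2-v^2).$$

At a zero of $g$ one has $y(2+3c_1y)=c_1v^2>0$, so either $y>0$ or $c_1y<-2/3$. In both cases

$$g'=\frac4{c_1}\,y\,(1+3c_1y)(1+2c_1y)^2>0.$$

Hence $g$ has at most one zero. The implicit solution $L=w-c_1\ln(w+c_1)$ shows that ${\rm Im}\,w$ is bounded and $w\sim t$ as $t\to\pm\infty$. Thus $\rho$ and $d\rho/dt$ are ${\cal O}(t^{-2})$, and $\rho$ has a single maximum.

At both one and two loops, the smoothness and decay of $\rho$ make the Cauchy integral (4) continuous up to the cut, including $x=0$. By eq.(5), these couplings are regularizations of the corresponding $a_{PT}$. Theorem B therefore holds for them on all of $\bar S$.

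The coefficient $b_{PT}$ is non-zero in both cases. At two loops $a\,dx=e^w(w+c_1)^{-1-c_1}dw$, and eq.(5) is Hankel's integral:

$$b_{PT}=-\frac1{\beta_0}\,\frac{e^{-c_1}}{\Gamma(1+c_1)}.\tag{20}$$

Up to normalization, this is a value of the known two-loop Borel transform quoted in$^{3)}$. It reduces to the one-loop result at $c_1=0$.

For $\kappa<2$, Theorem A(i) shows that eq.(20) is stable under all corrections of sufficiently high order which keep the coupling holomorphic, with a given bound, in $U$. For $\kappa=2$, Theorem B supplies such corrections which give $b_{PT}=0$ exactly, however many orders are held fixed. The couplings it provides are bounded by $\sup_S|a_{reg}|+\epsilon$ and converge to $a_{reg}\ne a_{PT}$. So each of the three parts of Theorem A fails at $\kappa=2$.

The results carry over to Minkowskian observables, which are written$^{1,2)}$ in terms of a characteristic function ${\cal F}$ and an effective coupling:

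$$D(Q^2)=\int_0^\infty\frac{d\mu^2}{\mu^2}\,\alpha_{eff}(\mu^2)\,\dot{\cal F}(\mu^2/Q^2),\qquad\alpha_{eff}(\mu^2)=\frac1{2\pi\beta_0}\int_{-\pi}^\pi a\Big(\ln\frac{\mu^2}{\Lambda^2}+i\phi\Big)d\phi .$$

Let $D$ be computed with the coupling of Theorem B, and $D_{reg}$ with $A=a_{reg}$. Since eq.(8) holds on $\bar S$,

$$\sup_{Q^2}|D-D_{reg}|\le\frac\epsilon{\beta_0}\int_0^\infty\frac{dz}z\,|\dot{\cal F}(z)|.\tag{21}$$

The same bound holds for eq.(1), with $\varphi$ in place of $\dot{\cal F}$.

The hadronic width of the $\tau$ provides an application. The one-loop dispersive regularization shifts it from the Borel sum by$^{2)}$

$$\delta R_\tau\simeq b_{PT}\,d_\tau\,\frac{\Lambda^2}{m_\tau^2},\qquad d_\tau=\frac{16}{3\pi}\big(4-3\zeta(3)\big),\tag{22}$$

which Grunberg estimated as $-0.063$. The kernel is absolutely integrable. By eq.(21), the regularized width, including this shift, is reproduced to any accuracy by a coupling with a polynomial beta function. That coupling has the same $\Lambda$ and the same coefficients up to any prescribed order. It needs no regularization, and all its $b_n$ vanish.

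For $\kappa\ge2$ the low orders do not even fix the sign of the apparent $1/m_\tau^2$ term. Add $\omega\chi(s)$ to the one-loop density, where $\omega\ge0$ and $\chi\ge0$ is a smooth bump of unit integral, compactly supported in $s>0$, with a single peak at $s=1$. Lemma 5 still applies, and the coefficient of $1/x$ becomes $\omega-1$. Theorem B therefore reproduces eq.(22) with $b_{PT}$ replaced by any number not less than $-1/\beta_0$.

To conclude, the status of the power terms associated with the Landau singularity changes at the growth rate $(2\ln n)^n$. Below it, and in particular under any geometric bound, high orders cannot remove the singularity, and the mechanism of$^{2)}$ is stable in the sense of Theorem A. At or above it, the power terms of any univalent regularization can be traded for radiative corrections, which is a precise form, for the running coupling, of the duality proposed in$^{9)}$. The terms needed are eventually smaller than $\epsilon^nn!$ for every $\epsilon>0$, so no bound of renormalon type excludes them.

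These results do not decide which beta function the physical QCD coupling has, and the statements about observables concern single gluon exchange, as in$^{2)}$. Theorem B is an existence theorem and gives no bound on the degree $N'$. Unlike$^{8)}$, I have imposed no mass threshold and made no fit to data.

**References**

1) Yu.L. Dokshitzer, G. Marchesini and B.R. Webber, *Nucl. Phys.* **B469** (1996) 93.

2) G. Grunberg, "$1/Q^2$ terms and Landau singularity", Moriond talk, CPTh/PC 510.0597 (1997).

3) G. Grunberg, hep-ph/9705290.

4) D.V. Shirkov and I.L. Solovtsov, *Phys. Rev. Lett.* **79** (1997) 1209.

5) A.I. Alekseev, hep-ph/0211339.

6) B.R. Webber, *JHEP* **10** (1998) 012; G. Cvetič and C. Valenzuela, arXiv:0710.4530.

7) E. Gardi, G. Grunberg and M. Karliner, *JHEP* **07** (1998) 007; C. Contreras, G. Cvetič and O. Orellana, arXiv:2008.03818.

8) G. Cvetič, R. Kögerler and C. Valenzuela, arXiv:0912.2466; C. Contreras, G. Cvetič, R. Kögerler, P. Kröger and O. Orellana, arXiv:1405.5815.

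9) S. Narison and V.I. Zakharov, arXiv:0906.4312.

10) A. Moroz, *Commun. Math. Phys.* **133** (1990) 369; hep-th/9206074. See also J. Fischer, hep-ph/9704351.

11) J.D. Stafney, *Duke Math. J.* **34** (1967) 393; S.Ya. Khavinson, *Math. Notes* **6** (1969) 834.

12) P.L. Duren, *Univalent Functions* (Springer, 1983); W. Rudin, *Real and Complex Analysis* (McGraw-Hill, 1987); E.C. Titchmarsh, *The Theory of Functions* (Oxford, 1939).
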